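\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\begin{document}
\title{Zero phonon line disorder, Stokes shift disorder and homogeneous
width of point defects in amorphous solids: Exact separation based on
thermal sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The article shows that the temperature dependence of one luminescence
band separates its homogeneous and inhomogeneous widths, and also
identifies the origin of the latter. We consider defects linearly
coupled to harmonic vibrations. Each site has its own zero phonon
energy, phonon spectrum, dipole strength and non-radiative rate, with
arbitrary correlations among them. Spectra taken in any temperature
interval are proved to determine both widths, the whole distribution
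of the zero phonon line, the whole distribution of the Stokes shift,
and their joint moments up to third order. A counterexample shows that
fourth order cannot be reached. If the spectra have error $\epsilon$,
the squared widths are recovered with error $\epsilon^{1-\eta}$ for
every $\eta>0$. The limiting exponent is optimal, and no analysis of
thermal broadening based on second moments attains it. When the shape
of the phonon spectrum is independent of the zero phonon energy and of
the Stokes shift, excitation-emission maps at two temperatures give
all the widths in closed form. This provides a way to tell zero phonon
line disorder from Stokes shift disorder, which the lifetime method
applied to Oxygen Deficient Centers in silica could not do.
\end{abstract}
\maketitle

\section{Introduction}
Optical bands are the main source of information on point defects in
insulators, and they set the limits of transparency of many technical
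glasses.\cite{stoneham,skuja} In a perfect crystal all defects of one
kind are equivalent, and the width of their band, called
\emph{homogeneous}, reflects the coupling to the lattice vibrations.
In a glass the bands of the single centers are displaced from each
other, which adds an \emph{inhomogeneous} width. The displacement can
have two causes. The surroundings may change the energy of the zero
phonon line (ZPL), or they may change the lattice relaxation that
follows the transition, that is the Stokes shift. In the second case
the homogeneous lineshape itself differs from site to site, and the
observed band is no longer a convolution of two profiles.

Several methods address the separation of the two widths. Hole burning
and site-selective spectroscopy work best when the ZPL is
visible.\cite{moerner,kikas} A recent analysis of two-dimensional
coherent spectra allows any distribution of transition energies, with
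a common homogeneous response.\cite{twod} Photon correlations give
access to single-emitter lineshapes, even variable ones, but call for
few emitters in the focal volume.\cite{cui,spicee} Thermal broadening
is widely analyzed through the second moment or a model
lineshape.\cite{cannizzo,tvingstedt,kahle,teresh} Departures from the
Kennard-Stepanov relation between absorption and emission are another
known signature of inhomogeneity.\cite{vanmetter,knox} For broad
photoluminescence (PL) bands in glasses, D'Amico \emph{et
al.}\cite{damico,damico2} used the variation of the lifetime across
the band. They assumed a gaussian ZPL distribution, one vibrational
mode, purely radiative decay, and the same Stokes shift, homogeneous
width and dipole strength at all sites. They also pointed out that
their data could not distinguish a distribution of the ZPL from one of
the Stokes shift.

In this paper we keep the electron-phonon Hamiltonian of
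Ref.~\onlinecite{damico}, with any number of modes, and remove all the
assumptions just listed, using temperature in place of time as the
second variable. To our knowledge, it had not been shown that ensemble
spectra determine the ZPL and Stokes shift distributions when the
phonon spectra are unknown and site dependent. The next two sections
derive a family of sum rules and define the data. We then establish
what these data determine, what they do not, and with which accuracy.
Finally, we obtain closed formulas for two temperatures and discuss
their consequences for the Ge-related Oxygen Deficient Center,
Ge-ODC(II), in silica. The work is theoretical and reports no new
measurements.

\section{Theoretical description of unequal defects}
We start from a single defect, or equivalently from a crystal, and set
$\hbar=k_B=1$, $\beta=1/T$. We adopt the \emph{Born-Oppenheimer} and
\emph{Condon} approximations, with harmonic modes of equal frequencies
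$\omega_j$ in the two electronic states. Vibrations thermalize before
emission. The defect has ZPL energy $E_0$ and Huang-Rhys factors
$H_j$, which we collect in the \emph{phonon spectrum}
$\nu=\sum_jH_j\omega_j\delta_{\omega_j}$. More generally, $\nu$ can be
any finite positive measure on $[0,\omega_M]$, where $\omega_M$ bounds
the frequencies of the solid. Its total weight $S=\int d\nu$ is half
the Stokes shift.

Let $f(E)$ be the emission spectrum divided by $E^3$ and normalized to
unit area. After this division, all optical energies are counted from
a fixed reference near the band, and $f$ is regarded as usual as a
distribution on the whole real axis. Its generating function is the
classical one of Lax:\cite{lax}
\begin{equation}
\int f(E)e^{sE}dE=\exp\Big[sE_0+\int g(s,\beta,\omega)\,d\nu\Big],
\label{lax}
\end{equation}
\begin{eqnarray}
\omega g&=&\coth\frac{\beta\omega}{2}\,(\cosh s\omega-1)-\sinh s\omega
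\nonumber\\
&=&\frac{2\sinh(s\omega/2)\,\sinh[(s-\beta)\omega/2]}
{\sinh(\beta\omega/2)}.\label{g}
\end{eqnarray}
At $\omega=0$ one takes the limit $g=s(s-\beta)/\beta$, which
describes a gaussian line. Expanding in $s$, the first three cumulants
of $f$ are
\begin{equation}
E_e=E_0-S,\quad v=\!\int\!\omega\coth\frac{\beta\omega}{2}\,d\nu,
\quad -\!\int\!\omega^2d\nu. \label{cum}
\end{equation}
Only the second depends on temperature. The normalized absorption
profile (cross section divided by photon energy) is the mirror image
$f(2E_0-E)$, centered at $E_a=E_0+S$.

In an amorphous matrix we let $E_0$, the measure $\nu$, the squared
dipole strength $\gamma$ and the non-radiative rate vary from site to
site with any joint distribution. The disorder is frozen: $E_0$, $\nu$
and $\gamma$ depend neither on time nor on temperature. Brackets
denote the average over sites, each counted with its contribution to
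the signal, as specified in the next section. We ask only that
\begin{equation}
S\le S_M,\qquad \av{e^{q|E_0|}}\le N(q)\quad\mbox{for all }q>0,
\label{class}
\end{equation}
for some constant $S_M$ and finite function $N$. We take $N(q)\ge
e^{q\Delta}$ for some $\Delta>0$, so that all distributions with
$|E_0|\le\Delta$ are allowed. A gaussian $E_0$ with one undistributed
mode, as in Ref.~\onlinecite{damico}, is a special case.

The band of the ensemble, $F=\av{f}$, has generating function
\begin{equation}
\Phi(s,\beta)=\int Fe^{sE}dE=\av{e^{sE_0+\int g\,d\nu}}.\label{Phi}
\end{equation}
By Eqs.~(\ref{g}) and (\ref{class}), $\Phi$ is analytic for all $s$
and for ${\rm Re}\,\beta>0$. The variance of $F$ is
$\sigma_{tot}^2=\sigma_{in}^2+\sigma_{ho}^2$, where
\begin{equation}
\sigma_{ho}^2=\av{v},\quad
\sigma_{in}^2=\Var E_e=\sigma_0^2-2C_{0S}+\sigma_S^2.\label{widths}
\end{equation}
Here $\sigma_0^2=\Var E_0$, $\sigma_S^2=\Var S$ and
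$C_{0S}=\Cov(E_0,S)$. The degree of inhomogeneity is
$\lambda=\sigma_{in}^2/\sigma_{tot}^2$.

We now tie $s$ to the temperature. For integer $u$ define the
measurable quantity
\begin{equation}
R_u(\beta)=\Phi(u\beta,\beta)=\int F(E)\,e^{u\beta E}dE.
\end{equation}
For $s=u\beta$ the numerator in Eq.~(\ref{g}) cancels every zero of
the denominator. All the poles of the Bose factor disappear, so
\emph{$R_u$ is an entire function of $\beta$}. In particular
\begin{eqnarray}
R_1(\beta)&=&\av{e^{\beta E_0}},\label{R1}\\
R_2(\beta)&=&\av{e^{2\beta E_0+Y}},\quad
R_{-1}(\beta)=\av{e^{-\beta E_0+Y}},\label{R2}
\end{eqnarray}
with $Y=2\int\omega^{-1}\sinh(\beta\omega)\,d\nu$. For one site
Eq.~(\ref{R1}) is known: it is the integrated Kennard-Stepanov
relation, an optical form of the Jarzynski
equality.\cite{jarzynski,heyl} It is useful here because it eliminates
the lineshape of each site before the average is taken.

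With $w=u(u-1)$, Eq.~(\ref{g}) gives
\begin{equation}
g(u\beta,\beta,\omega)=w\beta+\frac{w^2\omega^2}{12}\beta^3+O(\beta^5).
\label{gexp}
\end{equation}
Therefore
\begin{equation}
Q_u\equiv R_u''(0)-R_u'(0)^2=\Var(uE_0+wS).\label{Q}
\end{equation}
The cases $u=1,2,-1$ are the variances of $E_0$, $2E_0+2S$ and
$2S-E_0$. Solving these three linear equations we obtain the sum rules
\begin{eqnarray}
\sigma_0^2&=&Q_1,\nonumber\\
\sigma_S^2&=&(Q_2+2Q_{-1}-6Q_1)/12,\nonumber\\
C_{0S}&=&(Q_2-Q_{-1}-3Q_1)/12,\nonumber\\
\sigma_{in}^2&=&Q_1+Q_{-1}/3-Q_2/12.\label{sum}
\end{eqnarray}
They are exact and contain no phonon parameter. In a crystal all the
$Q_u$ vanish. Pure ZPL disorder gives $Q_1:Q_2:Q_{-1}=1:4:1$, whereas
pure Stokes shift disorder gives $0:1:1$.

\section{Observables and Error Model}
The weights of the sites must be the same at all temperatures. This is
achieved by recording the \emph{prompt} PL of an optically thin sample
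under weak pulsed excitation, that is after vibrational relaxation and
before appreciable decay. Per incident photon of energy $E'$, a site
contributes in proportion to $\gamma^2f(2E_0-E')f(E)$ once the factor
$E'E^3$ is divided out. The normalized excitation-emission map is thus
\begin{equation}
F(E',E)=\av{f(2E_0-E')\,f(E)},\label{map}
\end{equation}
with weights proportional to $\gamma^2$. Decay rates do not enter,
whatever their temperature dependence. Integration over $E'$ gives the
band $F(E)$, which is all that the next section uses. If $\gamma$ is
constant, or independent of $E_0$ and $\nu$, our averages are plain
averages over the defects. The absorption band can be used instead of
$F$, by reversing the signs of $E$ and $E_0$ in Eq.~(\ref{Phi}). In
that case the weights are proportional to $\gamma$ and no time
resolution is needed.

Spectra are available for $\beta$ in a window $[\beta_1,\beta_2]$,
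with $0<\beta_1<\beta_2<\infty$, center $\beta_c$ and half-width $h$.
We say that a spectrum has \emph{error} $\epsilon$ if its running
integral $\int_{-\infty}^EF$ is known within $\epsilon$ for all $E$.
The error may be random or systematic, and is assumed small. Positive
constants $c$ and $C$ may depend on the window, on $\omega_M$, $S_M$,
$N$, $\Delta$ and on any indicated subscript. They do not depend on
$\epsilon$ or on the ensemble.

A single temperature would not suffice, even with time resolution. To
see this, fix $T$ and $0<a<1$. By Eq.~(\ref{lax}), the profile of a
site $(E_0,\nu)$ is the convolution of those of $(E_0,a\nu)$ and
$(0,(1-a)\nu)$. Replace each site by a family with phonon spectrum
$(1-a)\nu$ and with ZPL distributed as the first of these profiles.
Give the family the total weight and the lifetime of the original
site, which is possible because populations, dipole strengths and
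non-radiative rates are free. The band is unchanged at every delay,
while $\lambda$ becomes $\lambda+a(1-\lambda)$.

\section{Results}
We first consider exact data. By analyticity, the spectra in the
window fix $\Phi(s,\beta)$ for all $\beta>0$, and each $R_u$ in the
whole complex plane. Equation~(\ref{sum}) gives $\sigma_{in}$, hence
also $\sigma_{ho}$. Equation~(\ref{R1}) is the Laplace transform of
the ZPL distribution, which is therefore determined. Since
$\partial_sg=1$ at $s=\beta$, we also have
\begin{equation}
\partial_s\Phi(\beta,\beta)-R_1'(\beta)=\av{S\,e^{\beta E_0}},
\end{equation}
which fixes the mean of $S$ among the sites with a given ZPL energy.

Next, take $s=\sqrt{z\beta}$ with $z>0$ and let $\beta\to0$. Then
$s\to0$, while $g\to z$ uniformly on $[0,\omega_M]$. Dominated
convergence gives
\begin{equation}
\lim_{\beta\to0}\Phi(\sqrt{z\beta},\beta)=\av{e^{zS}},
\end{equation}
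so the distribution of $S$ is determined too. For the joint moments,
Eq.~(\ref{gexp}) gives
\begin{equation}
R_u'''(0)=\av{(uE_0+wS)^3}+\frac{w^2}{2}\av{\int\omega^2d\nu}.
\end{equation}
This is a polynomial in $u$ known at all integers. The polynomials
$u^3$, $u^2w$, $uw^2$, $w^3$ have distinct degrees and no $u^2$ term,
whereas $w^2$ has one. The five are thus linearly independent, and all
third-order moments of $(E_0,S)$ follow.

To find the mean phonon spectrum $\bar\nu=\av{\nu}$ we use the series,
valid for $\beta\omega<2\pi$,
\begin{equation}
\beta\omega\coth\frac{\beta\omega}{2}
=\sum_{k\ge0}a_k\Big(\frac{\beta\omega}{2\pi}\Big)^{2k},\label{coth}
\end{equation}
where $a_0=2$ and $a_k=4(-1)^{k+1}\zeta(2k)$, so that $2\le|a_k|\le7$.
The Taylor coefficients of $\beta\sigma_{ho}^2$ give all the even
moments of $\bar\nu$. These determine $\bar\nu$, because polynomials
in $\omega^2$ are dense among continuous functions on $[0,\omega_M]$.

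Suppose in addition that the sites share one unknown shape $\nu/S$,
with $\av{S}>0$. The shape equals $\bar\nu/\av{S}$ and is now known.
Then $\Phi=\av{e^{sE_0+GS}}$ with the known function $G=\int
g\,d\bar\nu/\av{S}$. For real $s\ne0$ we have $\partial_\beta G<0$, so
the points $(s,G)$ cover an open set of the plane. This fixes the
joint Laplace transform of $E_0$ and $S$. Summing up:

\emph{Result 1. For every ensemble obeying Eq.~(\ref{class}), the band
$F$ in any temperature window determines $\sigma_{in}$,
$\sigma_{ho}(T)$, the distribution of $E_0$, the distribution of $S$,
the mean of $S$ at given $E_0$, all moments of $(E_0,S)$ up to third
order, and the mean phonon spectrum. If $\nu/S$ is common to all
sites, it determines the whole joint distribution of $E_0$ and $S$.}

One might expect the joint distribution to be determined in all cases.
This is false already with two modes, of frequencies $\omega$ and
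$2\omega$ and Huang-Rhys factors $H_1$ and $H_2$. Put $z=s\omega$.
Then $\Phi=\av{e^{sE_0+G_1H_1+G_2H_2}}$, where
\begin{equation}
G_j=\coth(j\beta\omega/2)(\cosh jz-1)-\sinh jz.\label{Gj}
\end{equation}
Regard $s,G_1,G_2$ as independent variables, put $U_j=G_j+\sinh jz$,
and define
\begin{equation}
\Pi=U_1U_2-(\cosh z+1)\left[U_1^2+(\cosh z-1)^2\right].
\end{equation}
The identities $2\coth x\coth2x=\coth^2x+1$ and
$\cosh2z-1=2(\cosh^2z-1)$ show that $\Pi=0$ whenever Eq.~(\ref{Gj})
holds, for any $\beta$.

Let $\varphi(E_0,H_1,H_2)$ be a smooth probability density with
compact support in $H_1,H_2>0$, and let $\hat\varphi(s,G_1,G_2)$ be
its Laplace transform. Multiplying $\hat\varphi$ by $G_j$ corresponds
to applying $-\partial/\partial H_j$, and multiplying it by $e^{\pm
z}$ to shifting $E_0$ by $\pm\omega$. Hence $\Pi\hat\varphi$ is the
transform of a real smooth function $\psi$ of compact support. On the
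line $G_j=-jz$ the exponent equals $sE_e$ and $U_j=O(z^3)$, so
\begin{equation}
\int\psi\,e^{sE_e}=-\tfrac12\,\omega^4s^4+O(s^5).
\end{equation}
Thus $\int\psi=0$ and $\int\psi E_e^4=-12\omega^4$. The positive and
negative parts of $\psi$ have the same nonzero mass. Once normalized,
they are two ensembles with the same $\Phi$ and different
$\av{E_e^4}$. Both obey Eq.~(\ref{class}) if $\omega$ is small and
$\varphi$ is supported close enough to the origin.

\emph{Result 2. There are two ensembles with identical bands $F$ at
every temperature whose emission centers $E_0-S$ have different fourth
moments. The third order in Result 1 is the best possible.}

We now turn to data with error $\epsilon$ at finitely many
temperatures. To estimate $R_u(\beta)$ for $u=1,2,-1$, integrate the
measured band against $e^{sE}$, $s=u\beta$, over $|E|\le W$.
Integration by parts bounds the effect of the error by $2\epsilon
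e^{|s|W}$. For any $q>0$ the omitted tails contribute at most
$e^{-qW}[\Phi(s+q,\beta)+\Phi(s-q,\beta)]\le C_qe^{-qW}$. With
$q>2\beta_2$ and $W=q^{-1}\ln(1/\epsilon)$, the total is at most
\begin{equation}
\delta=C_q\,\epsilon^{1-2\beta_2/q}.\label{delta}
\end{equation}
The same truncation gives $\sigma_{tot}^2$ with error
$C\epsilon\ln^2(1/\epsilon)$.

Take the spectra at the $n$ Chebyshev points
$\beta_c+h\cos[(2j-1)\pi/2n]$, $j=1,\dots,n$, and let $P_u$ be the
polynomial of degree less than $n$ through the estimated values of
$R_u$. This is the standard way to extrapolate an analytic
function.\cite{trefethen,demanet} On the circle $|\beta-\beta_c|=r$,
Eqs.~(\ref{R1}) and (\ref{R2}) bound $|R_u|$ by
\begin{equation}
M(r)=N(2r+2\beta_c)\,
e^{2S_M\sinh[(r+\beta_c)\omega_M]/\omega_M}.
\end{equation}
For $r>8\beta_c$ and complex $|\beta|\le\beta_c$ we then have
\begin{equation}
|R_u-P_u|\le2M(r)\Big(\frac{8\beta_c}{r}\Big)^n
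+2n\delta\Big(\frac{6\beta_c}{h}\Big)^n.\label{extra}
\end{equation}
The first term bounds Hermite's remainder $(2\pi
i)^{-1}\oint\ell(\beta)R_u(z)\,dz/[\ell(z)(z-\beta)]$, where $\ell$ is
the monic polynomial vanishing at the nodes. Indeed
$|\ell(\beta)|\le(4\beta_c)^n$, $|\ell(z)|\ge(r/2)^n$ and
$|z-\beta|\ge r/2$. The second term bounds the interpolant of the
errors. Its $n$ Chebyshev coefficients are at most $2\delta$, and
$|T_k(x)|\le(3X)^k$ for $|x|\le X$, $X\ge1$; here $X=2\beta_c/h$.

Choosing $n=\lceil\ln(1/\delta)/\ln(3r/4h)\rceil$, Eq.~(\ref{extra})
becomes
\begin{equation}
|R_u-P_u|\le C_r\,n\,\delta^{\theta},\qquad
\theta=\frac{\ln(r/8\beta_c)}{\ln(3r/4h)}.\label{theta}
\end{equation}
Because $R_u$ is entire, $r$ can be as large as we wish, and
$\theta\to1$. The exponent in Eq.~(\ref{delta}) also tends to 1 for
large $q$. Cauchy's inequalities transfer the bound to $R_u'(0)$ and
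$R_u''(0)$, and hence to Eq.~(\ref{sum}). Conversely, take a crystal
with $E_0=0$ and move a fraction $\epsilon$ of its sites to
$E_0=\Delta$. The running integral of each spectrum changes by at most
$\epsilon$, and $\sigma_{in}^2$ by $\epsilon(1-\epsilon)\Delta^2$. We
have proved:

\emph{Result 3. For every $\eta>0$, spectra with error $\epsilon$ at
$O(\ln\epsilon^{-1})$ temperatures of any fixed window give
$\sigma_{in}^2$, $\sigma_0^2$, $\sigma_S^2$, $C_{0S}$, and
$\sigma_{ho}^2$ at those temperatures, with error at most
$C_\eta\epsilon^{1-\eta}$. No method has a worst-case error on
$\sigma_{in}^2$ below $c\epsilon$.}

The usual analysis of thermal broadening retains only
$\sigma_{tot}^2(T)$ and the Stokes shift. We show that this loses
accuracy, by building a change of phonon spectrum that imitates a
static width. Choose $\omega_0\le\omega_M$ such that
$b=(\beta_2\omega_0/2\pi)^2\le1/200$. Put $y=(\beta/\beta_2)^2$, which
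ranges in $[y_1,1]$, and $x=(\omega/\omega_0)^2$. The truncated
binomial series
\begin{equation}
p(y)=\beta_2\,y\sum_{j<n}\binom{2j}{j}\frac{(1-y)^j}{4^j}
=\sum_{k=1}^np_ky^k
\end{equation}
satisfies $|p(y)-\beta|\le\beta_2(1-y_1)^n$ and $|p_k|\le\beta_22^n$.

Define a linear functional on polynomials of degree at most $2n$ by
sending $x^k$ to $p_k/(a_kb^k)$ for $1\le k\le n$, and the other
powers to zero. A polynomial of this degree bounded by 1 on $[0,1]$
has Chebyshev coefficients at most 2. The absolute values of its
ordinary coefficients therefore sum to at most
$2\sum_{k\le2n}T_k(3)\le3\cdot36^n$. So the functional has norm at
most $3\beta_2A^n$, with $A=72/b$. By the Hahn-Banach and Riesz
theorems it is the integral against a signed measure
$\mu=\mu_+-\mu_-$ on $0\le\omega\le\omega_0$, with total variation at
most $3\beta_2A^n$ and $\int d\mu=0$.

Now integrate Eq.~(\ref{coth}) against $\mu$. The terms $k\le2n$ give
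$p(y)$, and the others at most $3\beta_2A^nb^{2n}\le3\beta_22^{-n}$.
Throughout the window, then,
\begin{equation}
\Big|\int\omega\coth\frac{\beta\omega}{2}\,d\mu-1\Big|\le C\rho^n,
\end{equation}
where $\rho=\max(1-y_1,1/2)<1$. Let $D=cA^{-n}$, with $c$ small enough
for Eq.~(\ref{class}) to hold below. Compare a crystal having $E_0=0$
and $\nu=D\mu_+$ with a glass having $E_0=\pm\sqrt D$ in equal parts
and $\nu=D\mu_-$. Their absorption centers coincide, and so do their
emission centers. Their total variances differ by at most $CD\rho^n$,
but their $\sigma_{in}^2$ differ by $D$. Taking the least $n$ with
$CD\rho^n\le\epsilon$, we conclude:

\emph{Result 4. Any method that uses only the first two moments of the
absorption and emission bands, known within $\epsilon$ on the whole
window, has a worst-case error on $\sigma_{in}^2$ of at least
$c\epsilon^{\alpha}$, where $\alpha=\ln A/\ln(A/\rho)<1$.}

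Last, we consider the accuracy of the whole ZPL distribution, for
ensembles with $|E_0|\le\Delta$. We use the Wasserstein distance
$d_W$, the largest difference between the two averages of a function
of slope at most 1. Let two ensembles be compatible with the same
data. By Eq.~(\ref{theta}) their $R_1$ differ by at most
$C\epsilon^{1/2}$ on $|\beta|\le\beta_c$. Their moments $\av{E_0^k}$
thus differ by at most $Ck!\,\beta_c^{-k}\epsilon^{1/2}$. By Jackson's
theorem, a function of slope at most 1 vanishing at the origin is
within $C/K$ of a polynomial of degree $K$ on $[-\Delta,\Delta]$. This
polynomial is bounded, so its coefficients are at most $C^K$. Hence
\begin{equation}
d_W\le C/K+C^KK!\,\epsilon^{1/2}.
\end{equation}
For $K=\lfloor\ln\epsilon^{-1}/(4\ln\ln\epsilon^{-1})\rfloor$ we have
$K!\le\epsilon^{-1/4}$, and the first term dominates.

For the converse we use the moment matching argument known from
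gaussian mixtures.\cite{wuyang} Give all sites $\nu=S_M\delta_0$, that
is a gaussian line of variance $v=2S_M/\beta$. Compare the arcsine
distribution of $E_0$ on $[-\Delta,\Delta]$ with equal weights at its
$K$ Chebyshev points. The distance to the nearest of these points
averages to zero in the second case. In the first it averages to at
least $\Delta/[\pi(K+1)]$, since the density is at least
$1/\pi\Delta$. Thus $d_W\ge c/K$. On the other hand, Gauss quadrature
makes all moments below order $2K$ equal. The $k$th derivative of the
gaussian has $L^1$ norm at most $(k!/v^k)^{1/2}$. By Taylor expansion
in $E_0$, the two bands differ in $L^1$ by at most
$2\sum_{k\ge2K}\Delta^k(k!\,v^k)^{-1/2}$. This is below $\epsilon$ on
the whole window for some $K\le C\ln\epsilon^{-1}/\ln\ln\epsilon^{-1}$.

\emph{Result 5. For $|E_0|\le\Delta$, the smallest worst-case error
$d_W$ on the ZPL distribution is of order
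$\ln\ln\epsilon^{-1}/\ln\epsilon^{-1}$. The order is the same for
unknown site-dependent lineshapes as for one known gaussian
lineshape.}

\section{Discussion}
Results 3 and 5 describe the limit of small error. Their constants can
be very large, because $R_u$ samples the band about $|u|\beta
\sigma_{tot}$ standard deviations away from its center. Direct use of
Eq.~(\ref{sum}) is therefore suited to bands not much wider than $T$.
For Ge-ODC(II) at room temperature $\beta\sigma_{tot}\approx9$, and
such tails are out of reach. For broad bands we give a second
procedure, which needs only low moments and no extrapolation. Its one
additional hypothesis is that the shape $\nu/S$ is statistically
independent of the pair $(E_0,S)$. This holds in particular for any
common shape, and so for both scenarios considered in
Ref.~\onlinecite{damico}. The joint distribution of $E_0$ and $S$
remains arbitrary.

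Let $\kappa_2,\kappa_3$ be the cumulants of the map (\ref{map}) along
the emission axis, and $\kappa_2',\kappa_3'$ those along the
excitation axis. The distance between the two centers is $2\av{S}$.
Since the map factorizes at each site, the covariance of $E'$ and $E$
has no homogeneous part. Writing $C_{eS}=\Cov(E_e,S)$ and using
$E_a=E_e+2S$, it equals
\begin{equation}
C_{ae}=\Cov(E_a,E_e)=\sigma_0^2-\sigma_S^2=\sigma_{in}^2+2C_{eS}.
\label{Cae}
\end{equation}
The homogeneous part also cancels from
\begin{equation}
\kappa_2'-\kappa_2=4C_{eS}+4\sigma_S^2.\label{diff}
\end{equation}
Averaging the third central moment over the sites with
Eq.~(\ref{cum}), we find
\begin{equation}
\kappa_3=\av{(E_e-\av{E_e})^3}-\int\omega^2d\bar\nu+3\,\Cov(E_e,v).
\end{equation}
Only the last term depends on temperature.

Let $[\,\cdot\,]$ denote the change of a quantity between two
temperatures. At each site $[v]=SB$, where $B$ depends only on the
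shape $\nu/S$. By independence, $[\kappa_2]=\av{S}\av{B}$ and
$[\kappa_3]=3C_{eS}\av{B}$. The unknown $\av{B}$, which is nonzero,
cancels in the ratio. Equations (\ref{Cae}) and (\ref{diff}) then give
\begin{eqnarray}
\sigma_{in}^2&=&C_{ae}-\frac{2\av{S}}{3}\,
\frac{[\kappa_3]}{[\kappa_2]},\nonumber\\
\sigma_S^2&=&\frac{\kappa_2'-\kappa_2}{4}-\frac{\av{S}}{3}\,
\frac{[\kappa_3]}{[\kappa_2]},\nonumber\\
\sigma_0^2&=&C_{ae}+\sigma_S^2,\qquad
\sigma_{ho}^2=\kappa_2-\sigma_{in}^2.\label{two}
\end{eqnarray}

\emph{Result 6. If $\av{S}>0$ and $\nu/S$ is independent of $(E_0,S)$,
moments of order at most three of the prompt excitation-emission maps
at any two distinct temperatures give all four widths exactly, through
Eq.~(\ref{two}).}

The hypotheses can be tested on the same data. The two centers,
$C_{ae}$ and $\kappa_2'-\kappa_2$ must not depend on temperature.
Moreover, the excitation axis gives
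$[\kappa_3']=3(C_{eS}+2\sigma_S^2)\av{B}$, which imposes
\begin{equation}
2\av{S}[\kappa_3+\kappa_3']=3(\kappa_2'-\kappa_2)[\kappa_2].
\end{equation}

To gauge the size of the effects we take the values reported for
Ge-ODC(II):\cite{damico} $\sigma_{in}=177$ meV, $\av{S}=0.38$ eV and a
mode of 23 meV. Between 25 and 300 K they give $B=32$ meV and
$[\kappa_2]=0.012$ eV$^2$, so that $\sigma_{tot}$ grows from 200 to
229 meV. Table~\ref{tab} lists three ensembles that share these
numbers. They have the same $\lambda$ and the same thermal broadening.
Yet their changes of third cumulant differ by up to a quarter of
$\sigma_{tot}^3$, and their responses to the excitation energy differ
even in sign.

\begin{table}
\caption{Predictions for three ensembles with $\sigma_{in}=177$ meV and
$C_{0S}=0$. The slope $C_{ae}/\kappa_2'$ refers to 25 K. The change
$[\kappa_3]$ is from 25 to 300 K, and $\sigma_{tot}$ is taken at
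300 K.}\label{tab}
\begin{tabular}{l|c|c|c|c}
Disorder&$\sigma_0$ (meV)&$\sigma_S$ (meV)&$C_{ae}/\kappa_2'$&
$[\kappa_3]/\sigma_{tot}^3$\\ \hline
ZPL&177&0&$+0.78$&$0$\\
Stokes shift&0&177&$-0.78$&$-0.25$\\
Both&125&125&$0$&$-0.13$
\end{tabular}
\end{table}

The ratio $C_{ae}/\kappa_2'$ is the intensity-weighted least-squares
slope of the emission center against the excitation energy. With ZPL
disorder alone it equals $\lambda$, so tuning the laser by 0.2 eV
should move the Ge-ODC(II) band by about 0.16 eV. D'Amico \emph{et
al.} report instead that their results depend very weakly on
excitation energy.\cite{damico} If this applies to the band position,
Eq.~(\ref{Cae}) implies $\sigma_0\approx\sigma_S$, and neither of the
first two rows of Table~\ref{tab} describes the defect. Their remark
is qualitative, so this is only an indication. Equation~(\ref{two})
specifies the measurement that would decide the matter. Since
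intersystem crossing becomes active in this center above 100
K,\cite{damico2} the pulse and the gate must be short compared with
the lifetime at the higher temperature.

The main physical assumption we have retained is linear coupling to
harmonic modes. A thermal shift common to all sites does not affect
the widths, because it is removed by aligning the first moments. The
determination of $\sigma_0$ also extends to anharmonic potentials. Let
$e_i$ and $e_j'$ be the vibrational levels of the ground and excited
states, each counted from the lowest one, with partition functions $Z$
and $Z'$. The line $j\to i$ lies at $E_0+e_j'-e_i$ and has weight
$|\langle i|j\rangle|^2e^{-\beta e_j'}/Z'$. Completeness then gives
$\int fe^{\beta E}dE=e^{\beta E_0}Z/Z'$. The absorption profile
integrated against $e^{-\beta E}$ gives the reciprocal. If $Z/Z'$ is
the same at all sites, the product of the two ensemble integrals,
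taken along the two axes of the map, is $\av{e^{\beta
E_0}}\av{e^{-\beta E_0}}$. This fixes $\sigma_0^2$ and every even
cumulant of the ZPL distribution. We make no claim for site-dependent
$Z/Z'$, for non-Condon transitions, or for a glass that rearranges
within the temperature window.

\section{Conclusions}
We have studied the luminescence of defects whose zero phonon energy,
phonon spectrum, dipole strength and decay rate all vary from site to
site. Exponential moments of the band at integer multiples of $1/T$
are entire functions of $1/T$. They yield the homogeneous and
inhomogeneous widths with an error exponent arbitrarily close to the
optimal one, which second moments alone cannot provide. The same
spectra determine the distribution of the zero phonon line, even when
that line is invisible, and the distribution of the Stokes shift. In
general they do not determine the distribution of the emission centers
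beyond its third moment. For broad bands, under one testable
independence condition, two temperatures suffice to split the
inhomogeneous width into its zero phonon line and Stokes shift parts.

\end{document}
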